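# The crystalline criterion for good reduction of Abelian varieties

Claude

*Autonomous unpublished manuscript*

**Introduction**

The purpose of this paper is to give a short proof of the $p$-adic criterion for good reduction due to Coleman and Iovita [CI]. Our model is Serre and Tate's proof [ST] of the $\ell$-adic criterion. There one observes that unramified torsion points extend to the Néron model, and then one counts them.

The same count works at $p$. Suppose $A$ is a semi-stable Abelian variety over a local field $K$ with algebraically closed residue field, and let $F$ be its formal group. We show that if $T_p(A)$ is crystalline, then

$$A[p^\infty](C)\subset A(K)+F(\mathcal O_C),$$

where $C$ is the completion of $\overline K$. Every $p$-power torsion point therefore extends to the Néron model, and there are too many of these points for the special fiber to contain a torus.

Chapter I recalls the classical results we use. Chapter II proves the inclusion above and then removes the assumption of semi-stability. The result is the following.

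**Theorem.** *Let $K$ be a complete discretely valued field of characteristic $0$ with perfect residue field of characteristic $p>0$. An Abelian variety $A$ over $K$ has good reduction if and only if $V_p(A)=T_p(A)\otimes\mathbf Q_p$ is crystalline.*

There is no restriction on $p$ or on the ramification of $K$. Fontaine showed that good reduction implies crystallinity [Fo-BT], and like [CI] we quote this. He conjectured the converse and proved it for ramification index less than $p-1$ [Fo-MGF]. Mokrane [M] treated varieties which are potentially products of Jacobians, when the residue field is finite.

The general proofs known to us are of two kinds.

i) One uniformizes $A$ and relates $T_p(A)$ to the monodromy pairing, which is non-degenerate. Coleman and Iovita do this by comparing $D_{st}(V_p(A))$ with explicit Frobenius and monodromy operators on $H^1_{dR}(A)$, through $p$-adic integration. Gunton [Gu] uses torsion crystalline representations. The most direct version uses Raynaud's decomposition of a 1-motive [R], as in the work of Nguyen-Dang, Shen and Zhao [NSZ].

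ii) One shows that a crystalline representation with weights $0$ and $1$ comes from a $p$-divisible group (Breuil [Br], Kisin [Ki]), and applies Grothendieck's criterion [G].

The proof below needs no uniformization, 1-motives, monodromy pairing or $B_{st}$, and no classification of $p$-divisible groups over $\mathcal O_K$. In their place it uses a theorem from Tate's 1967 paper [T] and the finiteness of the group of components. In particular, the comparison isomorphism of [CI] is neither used nor reproved.

Several of the steps have known sources. Lemma 3.3 is a form of Bloch and Kato's description of the Kummer classes of a formal group [BK, §3.10], and the idea of combining Tate's pairing with Fontaine's logarithm is theirs. A version for perfect residue fields is deduced from the classification in [HMW, Theorem 1.1]. Inverse limits under multiplication by $p$ are already a main tool in [CI]. The descent in section 4 goes back to Fontaine [Fo-MGF, §7], on whom [CI] also relies for this step. What we add is the use of Kummer theory to place the torsion points in the Néron model.

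## Chapter I. Definitions of the Pairings

Let $K$ be as in the Theorem, $k$ its residue field, $K_0=W(k)[1/p]$ and $G_K=Gal(\overline K/K)$. Let $C$ be the completion of $\overline K$, so that $C^{G_K}=K$, and put $U=1+\mathfrak m_C$. For an Abelian group $X$ set

$$\widetilde X=\{(x_0,x_1,\dots): x_n\in X,\ px_{n+1}=x_n\}.$$

The Tate module of $X$ is the subgroup of $\widetilde X$ defined by $x_0=0$.

An Abelian variety $A$ over $K$ has a Néron model $\mathcal A$, which is smooth, separated and of finite type over $\mathcal O_K$ and satisfies $\mathcal A(\mathcal O_K)=A(K)$. One calls $A$ semi-stable if the identity component $\mathcal A_k^0$ of the special fiber is an extension of an Abelian variety by a torus. We use two facts [BLR, §7.4, Theorems 1 and 5]:

**(N1)** $A$ becomes semi-stable over a finite Galois extension of $K$.

**(N2)** Let $\ell\ne p$ be a prime. The following are equivalent: $A$ has good reduction; $\mathcal A_k^0$ is an Abelian variety; $T_\ell(A)$ is unramified.

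### 1. Crystalline representations

Write $B=B_{cris}\subset B_{dR}$, let $\varphi$ be its Frobenius, and put $D(V)=(B\otimes_{\mathbf Q_p}V)^{G_K}$. One always has $\dim_{K_0}D(V)\le\dim V$, and $V$ is crystalline when equality holds. We normalize Hodge–Tate weights so that $\mathbf Q_p(1)$ has weight $1$.

We take the following from [Fo-P]. Crystalline representations are Hodge–Tate and are stable under subobjects, quotients and duals. On them, $D$ is an exact functor to weakly admissible filtered $\varphi$-modules. If the weights of a crystalline $V$ are at most $i$, then $D(V)\subset Fil^{-i}B_{dR}\otimes V$. Finally,

$$B^{\varphi=1}\cap Fil^0B_{dR}=\mathbf Q_p. \tag{1}$$

**Lemma 1.1.** *Suppose $k$ is algebraically closed and $V$ is crystalline. Then $\varphi-1$ is surjective on $D(V)$. If all the weights of $V$ are $0$, then $G_K$ acts trivially on $V$.*

*Proof.* The first assertion holds for every isocrystal over $k$, by the Dieudonné–Manin classification. If all the weights are $0$, weak admissibility says that the slopes of $D(V)$ are non-negative with sum $0$. Hence they vanish, and $D(V)$ is spanned by $D(V)^{\varphi=1}$. By (1) this subspace lies in $V^{G_K}$, so $\dim V^{G_K}=\dim V$. ∎

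Let $t\in B^\times$ be the usual generator of $\mathbf Z_p(1)\subset B$, and set

$$E=B^{\varphi=1}\cap Fil^{-1}B_{dR}.$$

Fontaine's logarithm $u\mapsto\log[u]$ gives a $G_K$-equivariant commutative diagram

$$\begin{array}{ccccccccc}
0&\to&\mathbf Q_p(1)&\to&\widetilde U&\xrightarrow{\ \log u_0\ }&C&\to&0\\
&&\|&&\downarrow&&\|\\
0&\to&\mathbf Q_p\,t&\to&tE&\xrightarrow{\ \ \theta\ \ }&C.
\end{array}$$

The top row is exact, and so is the bottom row by (1). Therefore

$$\widetilde U\cong tE. \tag{2}$$

### 2. Pairings for $p$-divisible groups

(i) *Tate's pairing*

Let $F$ be a connected $p$-divisible group over $\mathcal O_K$, regarded as a formal Lie group. The group $F(\mathcal O_C)$ is divisible [T, §2.4], and we write $\widetilde F$ for $\widetilde{F(\mathcal O_C)}$. The Tate module of the Cartier dual of $F$ is

$$T'=Hom_{\mathcal O_C}(F,\mu_{p^\infty})=Hom_{\mathbf Z_p}(T_p(F),\mathbf Z_p(1)).$$

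Evaluating elements of $T'$ on points of $F$ gives a $G_K$-equivariant commutative diagram with exact rows,

$$\begin{array}{ccccccccc}
0&\to&T_p(F)&\to&\widetilde F&\to&F(\mathcal O_C)&\to&0\\
&&\|&&\downarrow{\scriptstyle\tilde\alpha}&&\downarrow{\scriptstyle\alpha}\\
0&\to&T_p(F)&\to&Hom_{\mathbf Z_p}(T',\widetilde U)&\to&Hom_{\mathbf Z_p}(T',U).
\end{array} \tag{3}$$

By (2) we have an equivariant identification

$$Hom_{\mathbf Z_p}(T',\widetilde U)=tE\otimes V_p(F)(-1)=E\otimes V_p(F), \tag{4}$$

under which the inclusion of $T_p(F)$ becomes $w\mapsto 1\otimes w$.

**Theorem 2.1** (Tate [T, §4, Theorem 3 and its Corollary 2])**.** *The map $\alpha$ induces a bijection from $F(\mathcal O_K)$ onto $Hom_{\mathbf Z_p}(T',U)^{G_K}$. The representation $V_p(F)$ is Hodge–Tate with weights in $\{0,1\}$, and the multiplicity of $1$ is $\dim F$.*

(ii) *Fontaine's pairing*

Let $H$ be a $p$-divisible group over $\mathcal O_K$, $\bar H$ its special fiber, and $M=Hom(\bar H,CW)$ the Dieudonné module of $\bar H$. Let $S$ be the $k$-algebra $\mathcal O_C/\mathfrak m_K\mathcal O_C$. For $m\in M$ and $y\in\widetilde{\bar H(S)}$, the Witt covectors $m(y_n)$ form a bivector, and hence define an element $\langle m,y\rangle\in B$ (see [Fo-GD, Ch. V, §1] and [Fo-BT, §6]). This pairing is biadditive. It is built from $\bar H$ and $S$ alone, so

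$$\langle m,fy\rangle=\langle f^*m,y\rangle\quad\text{and}\quad\langle m,\sigma y\rangle=\sigma\langle m,y\rangle \tag{5}$$

for $f\in End(\bar H)$ and $\sigma\in Gal(\overline K/K_0)$. For $x\in T_p(H)$, let $\bar x\in\widetilde{\bar H(S)}$ denote its reduction.

**Theorem 2.2** (Fontaine [Fo-BT, §6])**.** *The representation $V_p(H)$ is crystalline, and $m\mapsto(x\mapsto\langle m,\bar x\rangle)$ induces a bijection*

$$M[1/p]\to Hom_{\mathbf Z_p[G_K]}(T_p(H),B).$$

## Chapter II. Proof of the Criterion

If $A$ has good reduction, then $V_p(A)$ is crystalline by Theorem 2.2 applied to $\mathcal A[p^\infty]$.

For the converse we may replace $K$ by the completion of its maximal unramified extension. This replaces $G_K$ by its inertia subgroup, so $V_p(A)$ remains crystalline, and by (N2) good reduction over the larger field implies good reduction over $K$.

Throughout this chapter, then, *$k$ is algebraically closed and $V=V_p(A)$ is crystalline.* We put $g=\dim A$.

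### 3. Vanishing of the toric rank

**Theorem 3.1.** *If $A$ is semi-stable, then it has good reduction.*

Assume in this section that $A$ is semi-stable, and let $F$ be the formal group of $\mathcal A$. Multiplication by $p$ is an isogeny of $\mathcal A_k^0$, so $F$ is a connected $p$-divisible group of dimension $g$ [T, §2.2]. We have

$$F(\mathcal O_C)=Ker\big(\mathcal A(\mathcal O_C)\to\mathcal A(k)\big)\subset A(C),$$

so $V_F:=V_p(F)$ is a subrepresentation of $V$, and $V_F\cap T_p(A)=T_p(F)$. We will deduce the theorem from two lemmas.

**Lemma 3.2.** *The weights of $V$ lie in $\{0,1\}$, and $G_K$ acts trivially on $V/V_F$.*

*Proof.* By Theorem 2.1, the weight $1$ occurs $g$ times in $V_F$, hence at least $g$ times in $V$. The Weil pairing of a polarization gives $V\cong V^*(1)$, so the weight $0$ also occurs at least $g$ times in $V$. Since $\dim V=2g$, each occurs exactly $g$ times and there are no others. Thus all the weights of the crystalline representation $V/V_F$ are $0$, and Lemma 1.1 applies. ∎

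**Lemma 3.3.** *For every $x\in T_p(A)$ there is a $y\in\widetilde F$ such that*

$$\sigma y-y=\sigma x-x\qquad\text{for all }\sigma\in G_K.$$

*Proof.* By Lemma 3.2 the image $q$ of $x$ in $V/V_F$ is fixed by $G_K$. Hence $\sigma x-x\in T_p(F)$ for all $\sigma$, and $1\otimes q\in D(V/V_F)^{\varphi=1}$. The sequence

$$0\to D(V_F)\to D(V)\to D(V/V_F)\to0$$

is exact because $V$ is crystalline, and $\varphi-1$ is surjective on $D(V_F)$ by Lemma 1.1. So $1\otimes q$ lifts to an element $d\in D(V)^{\varphi=1}$. Since the weights of $V$ are at most $1$, we have $d\in E\otimes V$.

Put $r=1\otimes x-d\in E\otimes V$. Its image in $E\otimes(V/V_F)$ is zero, so $r\in E\otimes V_F$. As $d$ is fixed by $G_K$,

$$\sigma r-r=\sigma x-x\in T_p(F).$$

By (4) we may regard $r$ as an element of the middle term in the bottom row of (3). The last formula shows that its image in $Hom_{\mathbf Z_p}(T',U)$ is fixed by $G_K$. By Theorem 2.1 this image is $\alpha(y_0)$ for some $y_0\in F(\mathcal O_K)$.

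Lift $y_0$ to $y\in\widetilde F$. Then $r-\tilde\alpha(y)\in T_p(F)$, and after adding this element to $y$ we have $\tilde\alpha(y)=r$. Since $y_0$ is fixed by $G_K$, the element $\sigma y-y$ lies in $T_p(F)$, where $\tilde\alpha$ is the identity. Therefore $\sigma y-y=\sigma r-r=\sigma x-x$. ∎

*Proof of Theorem 3.1.* Any point of $A[p^n](C)$ is the component $x_n$ of some $x\in T_p(A)$. Take $y$ as in Lemma 3.3. Then $x-y\in\widetilde{A(C)}$ is fixed by $G_K$, so

$$x_n-y_n\in A(K)=\mathcal A(\mathcal O_K).$$

As $y_n\in F(\mathcal O_C)$, we conclude that

$$A[p^n](C)\subset\mathcal A(\mathcal O_C)\qquad\text{for all }n. \tag{6}$$

Now we count. Let $c$ be the number of components of $\mathcal A_k$, and let $\tau$ be the dimension of the toric part of $\mathcal A_k^0$. The finite group scheme $\mathcal A_k^0[p^n]$ has order

$$p^{n\tau}\cdot p^{2n(g-\tau)}=p^{n(2g-\tau)}.$$

Its identity component is the special fiber of the finite flat group scheme $F[p^n]$, so it has order $\#F(\mathcal O_C)[p^n]$. Its étale quotient has order $\#\mathcal A_k^0(k)[p^n]$. Applying the reduction map to (6), we get

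$$p^{2ng}\ \le\ \#F(\mathcal O_C)[p^n]\cdot\#\mathcal A(k)[p^n]\ \le\ c\,p^{n(2g-\tau)}.$$

Thus $p^{n\tau}\le c$ for all $n$, and $\tau=0$. By (N2), $A$ has good reduction. ∎

### 4. Triviality of the inertia action

We no longer assume that $A$ is semi-stable. By (N1) it becomes so over a finite Galois extension $L$ of $K$. The restriction of $V$ to $G_L$ is crystalline, so by Theorem 3.1 $A_L$ extends to an Abelian scheme $\mathcal X$ over $\mathcal O_L$. Let $\bar{\mathcal X}$ be its special fiber and put $S=\mathcal O_C/\mathfrak m_L\mathcal O_C$. The residue field of $L$ is $k$, so $G_K$ acts on $S$ by $k$-algebra automorphisms.

Let $\sigma\in G_K$. By the Néron property of $\mathcal X$, the automorphism $1\times Spec(\sigma^{-1})$ of $A\times_KL$ extends to a semi-linear automorphism $u_\sigma$ of $\mathcal X$. The action of $\sigma$ on $A(C)=\mathcal X(\mathcal O_C)$ is then $P\mapsto u_\sigma\circ P\circ Spec(\sigma)$. Since $\sigma$ is trivial on $k$, the special fiber of $u_\sigma$ is an automorphism $a_\sigma$ of the Abelian variety $\bar{\mathcal X}$ over $k$. Writing $\bar P$ for the image of $P$ in $\bar{\mathcal X}(S)$, we obtain

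$$\overline{\sigma P}=a_\sigma(\sigma\bar P). \tag{7}$$

**Lemma 4.1.** *For every $\sigma\in G_K$ we have $a_\sigma=1$.*

*Proof.* Consider the inclusion of $K_0$-vector spaces

$$Hom_{G_K}(V,B)\subset Hom_{G_L}(V,B).$$

The first has dimension $2g$, because $V$ is crystalline over $K$. The second has dimension at most $2g$, because $L_0=K_0$. So the two are equal.

Apply section 2(ii) over $L$ to $H=\mathcal X[p^\infty]$. For $m\in M$ the map $x\mapsto\langle m,\bar x\rangle$ on $T_p(A)$ commutes with $G_L$, and therefore with $G_K$. Using (7) and (5),

$$\sigma\langle m,\bar x\rangle=\langle m,\overline{\sigma x}\rangle=\langle m,a_\sigma(\sigma\bar x)\rangle=\sigma\langle a_\sigma^*m,\bar x\rangle$$

for all $x\in T_p(A)$. The injectivity in Theorem 2.2 gives $a_\sigma^*m=m$. The Dieudonné functor is faithful, so $a_\sigma-1$ kills $\bar{\mathcal X}[p^n]$ for every $n$. It is thus divisible by every power of $p$ in the finitely generated free $\mathbf Z$-module $End(\bar{\mathcal X})$, and must be zero. ∎

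By (7) and Lemma 4.1, the points $P$ and $\sigma P$ have the same image in $\bar{\mathcal X}(k)$ for all $P\in A(C)$ and $\sigma\in G_K$. For a prime $\ell\ne p$ the group scheme $\mathcal X[\ell^n]$ is finite étale, so reduction is injective on $A[\ell^n](C)$. Hence $G_K$ acts trivially on $T_\ell(A)$, and by (N2) $A$ has good reduction over $K$. This proves the Theorem. ∎
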